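\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\be}{\boldsymbol{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The isospectral class of a gear graph]{Only two gears:\\ The isospectral class of a gear graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doyle and Herbrich proved that every $n$-gear is isospectral to its dual. We show that for rationally independent lengths and $n\geq18$, no other compact metric graph has the same Kirchhoff-Neumann spectrum. If bridges carry a transcendental weight, the same holds for every $n$.
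\end{abstract}

\subjclass[2020]{34B45, 34A55, 58J53}
\keywords{Isospectrality, Quantum graphs, Inverse problems, Secular functions}

\maketitle

\section{Introduction}

Let $H$ be a compact metric graph with edge lengths $\ell_e$, where loops and multiple edges are allowed. Given a weight $w>0$, we put $\omega_e=w$ if $e$ is a bridge and $\omega_e=1$ otherwise. We study the operator $f\mapsto-f''$ on continuous functions whose outgoing derivatives satisfy $\sum_e\omega_ef_e'(v)=0$ at every vertex $v$. For $w=1$, these are the Kirchhoff-Neumann conditions. The operator is self-adjoint for the weighted Lebesgue measure, and its spectrum is discrete and unaffected by vertices of degree $2$, see~\cite{BK13}. Two graphs are isospectral for the weight $w$ if they have the same eigenvalues with the same multiplicities.

Gutkin and Smilansky~\cite{GS01} and Kurasov and Nowaczyk~\cite{KN05} showed that the spectrum distinguishes between graphs with rationally independent edge lengths. In a gear, each length is used twice, once for a side of a polygon and once for an adjacent leaf edge. Extending an example of Oren and Band~\cite{OB12}, Doyle and Herbrich~\cite[Theorem 1]{DH15} proved that every gear is isospectral to its dual for every weight. Their theorem does not say whether there are further partners. Many other constructions of isospectral graphs have been found since~\cite{KM21,Pis21}.

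The difficulty in excluding further partners is that rational independence does not pass from a graph to its competitors. For instance, Pistol~\cite{Pis21} observed that for $w=1$, every graph with a loop has an isospectral partner, whatever its lengths. The loop is traded for a shorter cycle with two leaf edges, so not even the length of the only cycle of a graph is a spectral invariant. In a competitor with dependent lengths, periodic orbits may cancel in the trace formula, and the reconstruction of~\cite{GS01,KN05} does not apply.

We turn the theorem of Doyle and Herbrich into an equivalence: an arbitrary compact metric graph is isospectral to an $n$-gear with rationally independent lengths if and only if it is that gear or its dual. In Section~\ref{sec:secular}, we prove this for all $n$ and all transcendental weights (Theorem~\ref{thm:generic}). In Sections~\ref{sec:blocked} and~\ref{sec:flow}, we prove it for Kirchhoff-Neumann conditions and all $n\geq18$ (Theorem~\ref{thm:main}). Here the trees attached to the cycle of the competitor are read off from high-order zeros of the secular function. Neither the independence of the lengths nor a lower bound on $n$ can be omitted from the latter result. We do not know whether $n\geq3$ suffices.

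\section{Gear graphs and secular functions}\label{sec:secular}

\begin{defn}
Following~\cite{DH15}, an $n$-gear with lengths $l_1,\ldots,l_n$ consists of an oriented polygon with consecutive sides $p_1,\ldots,p_n$ and of leaf edges $t_1,\ldots,t_n$, the teeth. Both $p_i$ and $t_i$ have length $l_i$. The tooth $t_i$ is attached at the initial or the terminal vertex of $p_i$, and the index $i$ has sign $+$ or $-$ accordingly. Changing all signs gives the dual gear.
\end{defn}

Throughout, $G$ is an $n$-gear with rationally independent lengths, $\tilde G$ is its dual, and $L=l_1+\ldots+l_n$. For $n\geq3$, these two graphs are not isometric. Indeed, if the path along the polygon from $t_1$ to $t_2$ has length $s$ in $G$, then it has length $l_1+l_2-s\notin\{s,L-s\}$ in $\tilde G$. We write
\[
R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
\qquad\text{and}\qquad
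S(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix}.
\]

We first recall the scattering approach~\cite{KS99,BK13}. Assign a real phase $\theta_e$ to each edge of a graph. A \emph{solution} consists of vectors $(f,g)$ at the two ends of each oriented edge $e$ that are related by $R(\theta_e)$ and obey the vertex conditions with $g$ in place of $f'$. For $\theta_e=k\ell_e$ with $k\neq0$, the solutions are the $k^2$-eigenfunctions, with $g=f'/k$. Passing to travelling waves identifies the complexified solution space with $\ker(I-U)$, where $U=e^{\ii\Theta}\Sigma$ acts on directed edges. Here, $\Theta$ is the diagonal matrix of phases, and $\Sigma$ is orthogonal. At a vertex of total weight $\Omega$, its reflection and transmission coefficients are $2\omega_e/\Omega-1$ and $2\sqrt{\omega_e\omega_{e'}}/\Omega$.

The \emph{secular function} is a real-valued non-zero multiple of $e^{-\ii\sum\theta_e}\det(I-U)$. At any point $\theta$, its Taylor expansion in the increments $\xi_e$ starts with a non-zero multiple of
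\begin{equation}\label{eq:leading}
\det\Big(\sum_e\xi_eQ_e\Big),
\end{equation}
where $Q_e$ is the quadratic form $\omega_e(f^2+g^2)|_e$ on the solution space. To see this, write $I-U$ in block form with respect to $\ker(I-U(\theta))$ and its orthogonal complement. In particular, the order of vanishing equals the dimension of the solution space, also along any line on which all $\xi_e$ are positive. The same holds if some leaves carry Dirichlet conditions.

Let $H$ be isospectral to $G$. Then $H$ is connected, and as in~\cite{Kur08}, it has one cycle and total length $2L$. Namely, for $\theta_e=k\ell_e$, the two secular functions are entire functions of $k$ of exponential type with the same zeros apart from $k=0$. By Hadamard's theorem, their quotient is $ck^se^{ak}$. Since both are real and almost periodic on $\R$, we have $s=a=0$. The largest frequency is the total length. At $k=0$, the solutions consist of a constant $f$ and a circulation $\omega g$, so the order of vanishing is one more than the first Betti number.

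We suppress the vertices of degree $2$ in $H$, keeping one if $H$ is a circle. A \emph{branch} at a vertex $v$ is a component of $H\setminus\{v\}$ that misses the cycle, and the \emph{forest} at $v$ is the union of these branches. If a branch $B$ starts with the edge $e$ leading to the vertex $u$, we define recursively
\begin{equation}\label{eq:recursion}
\begin{pmatrix}D_B\\N_B\end{pmatrix}=R(-\theta_e)\begin{pmatrix}D_u\\N_u\end{pmatrix},\qquad
D_v=\prod_{B\text{ at }v}D_B,\qquad
N_v=\sum_{B\text{ at }v}N_B\prod_{B'\neq B}D_{B'}.
\end{equation}
Thus, $(D_v,N_v)=(1,0)$ at leaves, and $D_B$ is the secular function of $B$ with a Dirichlet condition at its root. By induction, if $(D_v,N_v)\neq(0,0)$, then the solutions on the forest at $v$, with only continuity required at $v$, form a line. A generator has value $D_v$ at $v$, and its outgoing values of $g$ sum to $N_v$.

Let $T_H$ be the ordered product around the cycle of the matrices $R(\theta_e)$ for its edges and $S(-wN_v/D_v)$ for its vertices. Eliminating unknowns from the leaves inwards shows that the secular function of $H$ can be normalized as
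\begin{equation}\label{eq:secular}
\Phi_H=D_H\,(2-\tr T_H),\qquad\text{where}\qquad D_H=\prod_{v\text{ on the cycle}}D_v.
\end{equation}
The branches at vertices of the cycle are called the branches of $H$. If $\delta_v$ of them are attached at $v$, then letting all phases tend to $-\ii\infty$ shows that $e^{\ii\sum\theta_e}$ has coefficient $-\gamma_H$ in $\Phi_H$, where
\begin{equation}\label{eq:gamma}
\gamma_H=\prod_{v\text{ on the cycle}}\Big(1+\frac{\delta_vw}2\Big)\prod_B\gamma_B,\qquad
\gamma_B=\prod_{v\in B}\frac{\deg v}2=\frac12\prod_{\substack{v\in B\\\deg v\geq3}}\frac{\deg v}{2^{\deg v-1}}.
\end{equation}
If the cycle has length $C$ and $\theta_e=k\ell_e$, then
\begin{equation}\label{eq:origin}
\Phi_H=C\big(C+w(2L-C)\big)k^2+O(k^4).
\end{equation}

As in~\cite{BG00}, we regard independent lengths as independent variables. We extend $l_1,\ldots,l_n$ to a basis $\bl=(l_1,\ldots,l_N)$ of the $\Q$-span of all edge lengths of $G$ and $H$. Each element $\ell=\sum c_il_i$ of this span gives a linear form $\ell(x)=\sum c_ix_i$ on $\R^N$, whose standard basis we denote by $\be_1,\ldots,\be_N$. From now on, $\theta_e=\ell_e(x)$. Comparing coefficients on the line $x=k\bl$ gives
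\begin{equation}\label{eq:identity}
\Phi_H(x)=c\,\Phi_G(x)\qquad\text{for all }x\in\R^N,\qquad\text{where }c=\gamma_H/\gamma_G.
\end{equation}
Since all $\ell_e(\bl)$ are positive, leading Taylor terms on $\R^N$ are obtained by restricting~\eqref{eq:leading}.

For the gear, $D_G=\prod_{i\leq n}\cos x_i$, and $T_G$ is the product of the matrices $X^{\pm}(x_i)$ prescribed by the signs, where for $\tau=\tan\theta$,
\begin{equation}\label{eq:cells}
X^+(\theta)=\cos\theta\begin{pmatrix}1-w\tau^2&\tau\\-(1+w)\tau&1\end{pmatrix},\qquad
X^-(\theta)=\cos\theta\begin{pmatrix}1&\tau\\-(1+w)\tau&1-w\tau^2\end{pmatrix}.
\end{equation}
Conjugation by $\left(\begin{smallmatrix}0&1\\-1-w&0\end{smallmatrix}\right)$ interchanges $X^+$ and $X^-$. Hence, $\Phi_{\tilde G}=\Phi_G$, which is the theorem of~\cite{DH15}. This computation is a form of Kuroda's identity for transmission lines, and Butler and Heysse~\cite{BH16} treat a related family of combinatorial graphs in a similar way. Our converses reduce to the following special case.

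\begin{lem}\label{lem:teeth}
Let $w>0$, and let $H$ be isospectral to $G$. If the branches of $H$ are $n$ single edges of lengths $l_1,\ldots,l_n$, then $H$ is isometric to $G$ or $\tilde G$.
\end{lem}

Under these hypotheses, $D_H=D_G$ and $C=L$, so that $c=1$ by~\eqref{eq:origin}, and $D_H\tr T_H=D_G\tr T_G$. We first show that each edge length of the cycle of $H$ lies in the additive monoid $M$ generated by $l_1,\ldots,l_n$. This is clear if the cycle is a loop. Otherwise, write $D_H\tr T_H=\gamma_He^{-\ii\sum\theta_e}P_H$. Then $P_H$ is a polynomial of degree at most $1$ in each variable $e^{2\ii\theta_e}$. For an edge $e$ of the cycle, the coefficient of $e^{2\ii\theta_e}$ is $-\rho\rho'$, where $\rho,\rho'<0$ are the reflection coefficients at its ends. Suppose that $\ell$ is the smallest edge length of $H$ outside $M$. Any set of edges of total length $\ell$ consists of one edge of the cycle. Thus, $e^{2\ii k\ell}$ has a negative coefficient in $P_H(k\bl)$, whereas it does not occur in $P_G(k\bl)$, a contradiction.

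Since these lengths sum to $L$, we can subdivide the cycle of $H$ into sides $p_1,\ldots,p_n$ of lengths $l_1,\ldots,l_n$, in some order. Hence, $H$ is described by a cyclic word in the $2n$ letters $p_i$ and $t_i$. Swapping two neighboring $p$'s or two neighboring $t$'s does not change $H$.

Next, we show that $H$ is a gear. On the hyperplane $L(x)=0$, the off-diagonal entries of $T_H$ are $O(|x|^3)$, and its upper left entry is $1+w\alpha_H+O(|x|^4)$, where
\[
\alpha_H(x)=\sum_ix_i\sum_{p_j\text{ precedes }t_i}x_j
\]
for any choice of a first letter. As $\det T_H=1$, we obtain $\Phi_H=-w^2\alpha_H^2+O(|x|^6)$ on this hyperplane. Reversing the word changes the sign of $\alpha_H$ there, so we may assume $\alpha_H=\alpha_G$. The value $\alpha_H(\be_i-\be_j)$ is $-1$ if the four letters involved have the cyclic order $t_ip_it_jp_j$, it is $1$ for $p_it_ip_jt_j$, and it is $0$ otherwise.

For each $i$, consider the interval of the word of $H$ from $t_i$ to $p_i$ if $i$ has sign $+$ in $G$, and from $p_i$ to $t_i$ if it has sign $-$. The equality $\alpha_H=\alpha_G$ implies that intervals of equal sign are disjoint, and that intervals of opposite signs are not nested. Each component of the intersection of two intervals therefore runs from the start of one to the end of the other, so its two ends are both $p$'s or both $t$'s. It contains no further letter, since a third interval would meet one of its own sign. Swapping all these pairs of neighbors makes the intervals pairwise disjoint. Thus, $H$ is a gear in which each index has the same sign as in $G$.

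It remains to show that the cyclic orders of the indices agree or are opposite, since then $H$ is isometric to $G$ or $\tilde G$, respectively. We may assume $n\geq4$. For a gear and $i\neq j$, the coefficient of $e^{2\ii(x_i+x_j)}$ in $-\log\det(I-U)=\sum_s\tr U^s/s$ is a sum over closed paths in the forest $p_i\cup t_i\cup p_j\cup t_j$. It vanishes unless $p_i$ and $p_j$ share a vertex $v$. In that case, it equals $4y_iy_j/\Omega^2$. Here, $\Omega$ is the total weight at $v$, and $y_i=\sum\omega_e\rho_e$, where $e$ runs through those of $p_i$ and $t_i$ that meet $v$, and $\rho_e$ is the reflection coefficient at the other end of $e$. If $t_i$ meets $v$, then $y_i\geq w-w/(2+w)>0$, and otherwise $y_i<0$. Hence, the secular function determines which sides are adjacent, which proves Lemma~\ref{lem:teeth}.

Now let $w$ be transcendental, and let $H$ be any graph isospectral to $G$. The coefficients of $\gamma_G\Phi_H-\gamma_H\Phi_G$ are polynomials in $w$ over $\Q(\ii)$, so they vanish identically. We may thus treat $w$ as a variable, and~\eqref{eq:origin} gives
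\[
(1+w)L^2\,\Phi_H=C\big(C+w(2L-C)\big)\Phi_G\qquad\text{for all }w\in\R.
\]
For $w=-1$, the matrices~\eqref{eq:cells} are triangular, and $T_G$ has an eigenvalue $\prod(\cos x_i)^{\mp1}$, so $\Phi_G$ does not vanish identically. Hence, $C=L$, and $\Phi_H=\Phi_G$ for all $w$. For $w=0$, both traces equal $2\cos L(x)$, so that $D_H=D_G$.

Comparing the roots of the polynomials $\gamma_H=\gamma_G$ in $w$ shows that $H$ and $G$ have the same non-zero numbers $\delta_v$. Thus, $H$ has $n$ branches, and $\prod\gamma_B=2^{-n}$. By~\eqref{eq:gamma}, each branch is a single edge. Their lengths are $l_1,\ldots,l_n$, as one sees by repeatedly comparing the smallest positive zeros of $D_H(k\bl)=D_G(k\bl)$ and cancelling a cosine. Lemma~\ref{lem:teeth} now yields our first converse.

\begin{thm}\label{thm:generic}
Let $G$ be an $n$-gear with rationally independent lengths, and let $w>0$ be transcendental. A compact metric graph is isospectral to $G$ for the weight $w$ if and only if it is isometric to $G$ or $\tilde G$.
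\end{thm}

The same argument applies to a graph that is isospectral to $G$ for infinitely many weights. In particular, isospectrality for every weight, as established in~\cite{DH15}, characterizes the dual gear.

\section{Blocked teeth and multiple eigenvalues}\label{sec:blocked}

For Kirchhoff-Neumann conditions, there is no parameter to vary. In fact, Theorem~\ref{thm:generic} fails for $w=1$ if the polygon is a loop~\cite{Pis21}, as happens for $n=1$, and for $n=2$ with opposite signs. This section and the next are devoted to our main result.

\begin{thm}\label{thm:main}
Let $G$ be an $n$-gear with rationally independent lengths, where $n\geq18$. A compact metric graph has the same Kirchhoff-Neumann spectrum as $G$ if and only if it is isometric to $G$ or $\tilde G$. For every other weight $w>0$, the same holds among all graphs whose bridges are leaf edges, and in particular among all gears.
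\end{thm}

Let $w>0$ be arbitrary, and let $H$ be isospectral to $G$. Our aim is to separate the term $2D_H$ in~\eqref{eq:secular} from the trace, which is possible near zeros of high order. For earlier work on the zero sets of secular functions and their singular points, see~\cite{CdV15,Cha24}.

Fix $x\in\R^N$, and let $m=\ord_x\Phi_H$ be the dimension of the solution space. A vertex $v$ of the cycle is \emph{blocked} if $D_v(x)=0$. If there are $r\geq1$ blocked vertices, they cut the cycle into $r$ \emph{arcs}. An arc is \emph{resonant} if the upper right entry of its transfer matrix vanishes. This means that the arc, together with the forests at its interior vertices, carries a non-zero solution vanishing at both ends. These solutions and the Dirichlet solutions on the branches at blocked vertices are subject to one further condition per blocked vertex. Hence,
\begin{equation}\label{eq:count}
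m\geq\ord_xD_H+\#\{\text{resonant arcs}\}-r.
\end{equation}

We call $H$ \emph{regular} at $x$ if $(D_v,N_v)\neq(0,0)$ for all $v$ on the cycle. In this case, $r=0$ implies $m\leq2$. For $r\geq1$, all solutions vanish at the blocked vertices, and $m$ is the number of resonant arcs.

Suppose instead that $D_v=N_v=0$. Let $u$ be a vertex of the forest at $v$, possibly $v$ itself, that is as far from $v$ as possible subject to $D_u=N_u=0$. By~\eqref{eq:recursion}, two branches $B$ and $B'$ at $u$ satisfy $D_B=D_{B'}=0$ and $N_BN_{B'}\neq0$. They support a non-zero solution on $H$. Moreover, in the space of all edge phases, the equations $D_B=D_{B'}=0$ locally define a submanifold of codimension $2$ on which $\Phi_H$ vanishes. Restricting to $\R^N$, we find that
\begin{equation}\label{eq:irregular}
\begin{gathered}
\text{if $H$ is not regular at $x$, then the leading Taylor term of $\Phi_H$}\\
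\text{vanishes on a linear subspace of codimension at most $2$.}
\end{gathered}
\end{equation}

We need a normal form near a regular point with $r\geq3$ blocked vertices $v_1,\ldots,v_r$ in cyclic order. A \emph{unit} is an analytic function near $x$ that does not vanish at $x$. The transfer matrix of the arc from $v_j$ to $v_{j+1}$ can be written as
\[
S(s_j)\begin{pmatrix}q_j&a_j\\0&1/q_j\end{pmatrix}S(s_j'),
\]
where $a_j$ is its upper right entry, $s_j$ is analytic, and the constant $s_j'$ is chosen so that $q_j$ is a unit. The three shears at $v_j$ combine to $S(1/b_j)$, where $b_j$ is a unit times $D_{v_j}$. The vectors $(f_j,g_j)$ following these shears obey
\[
g_j=g_{j-1}/q_{j-1}+f_j/b_j\qquad\text{and}\qquad f_{j+1}=q_jf_j+a_jg_j.
\]
Eliminating $f_j$ gives $\beta_{j+1}g_{j+1}+\beta_jg_{j-1}=d_jg_j$, where
\[
\beta_j=b_j/q_{j-1}\qquad\text{and}\qquad d_j=a_j/q_j+b_j+b_{j+1}/q_j^2.
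\]
Let $J$ be the periodic Jacobi matrix with diagonal entries $d_j$ and entries $-\beta_j$ at the positions $(j-1,j)$ and $(j,j-1)$, where indices are taken modulo $r$. The monodromy of the recurrence is conjugate to $T_H$, so the usual discriminant formula reads $\det J=\beta_1\cdots\beta_r(\tr T_H-2)$. Hence, there is a unit $\varepsilon$ such that
\begin{equation}\label{eq:normal}
\Phi_H=-\varepsilon\det J\qquad\text{and}\qquad D_H=\varepsilon\,\beta_1\cdots\beta_r.
\end{equation}
At $x$, the matrix $J$ is diagonal, and $d_j=0$ precisely for the resonant arcs. Thus, the leading term of $\Phi_H$ is a non-zero multiple of the principal minor of the differential $\dd J$ that belongs to the resonant arcs. All of this applies to $G$ as well.

\begin{lem}\label{lem:jacobi}
Consider $\det$ on the $2m$-dimensional space of real periodic Jacobi matrices of size $m\geq4$, with coordinates $d_j$ and $\beta_j$.
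\begin{enumerate}
\item[(a)] It does not vanish identically on any subspace of codimension $2$.
\item[(b)] It is not a function of fewer than $2m$ linear forms.
\item[(c)] A linear automorphism that preserves it up to a non-zero factor permutes the $d_j$ and permutes the $\beta_j$, up to non-zero factors.
\end{enumerate}
\end{lem}

For (a), congruence by $\operatorname{diag}(t^{s_1},\ldots,t^{s_m})$ preserves the zero set of $\det$. For generic integers $s_j$, it scales the coordinates by distinct powers of $t$. Letting $t\to0$ therefore turns a counterexample into a coordinate subspace. Since $\det$ contains the monomials $d_1\cdots d_m$ and $\beta_1\cdots\beta_m$, this subspace has the form $d_j=\beta_h=0$. But then $\beta_j^2\prod_{i\neq j-1,j}d_i$ or $\beta_{j+1}^2\prod_{i\neq j,j+1}d_i$ survives.

For the rest, we adapt the classical approach to determinant preservers, compare~\cite{Eat69}. The rank of $K$ is the maximum over $J$ of the degree of $\det(J+tK)$ in $t$, attained at $J=I$. This gives (b), and shows that an automorphism as in (c) preserves rank. Since an $m$-cycle contains no triangle, the matrices of rank at most $1$ form the $m$ cones $d_{j-1}d_j=\beta_j^2$ in the respective three-dimensional coordinate subspaces. The $d$-axes are the non-zero intersections of two of these cones. The $\beta_j$-axis is the intersection of the planes tangent to the $j$th cone along its two $d$-axes. This proves (c).

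We call an index $i\leq n$ \emph{blocked} at $x$ if $\cos x_i=0$. The point $x$ is \emph{admissible} if $m\geq4$ and no two blocked indices are consecutive modulo $n$. The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
Let $x$ be admissible with $r$ blocked indices. Then $H$ is regular at $x$, and the branches $B$ of $H$ with $D_B(x)=0$ are attached at distinct vertices. They can be labelled bijectively as $B(i,x)$, where $i$ is blocked, so that $\dd D_{B(i,x)}$ is a non-zero multiple of $\dd x_i$ at $x$. Moreover, $\Xi=D_H-cD_G$ vanishes to order at least $r+1$ at $x$.
\end{lem}

The gear is regular at $x$, with $r$ blocked vertices and $m$ resonant arcs. Each arc contains a side $p_h$ whose index is not blocked, and $x_h$ does not enter the transfer matrix of any other arc. If the $j$th arc is resonant, then~\eqref{eq:leading}, applied to this arc and its interior teeth, shows that $\partial a_j/\partial x_h\neq0$. Hence, for the gear,
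\begin{equation}\label{eq:independent}
\text{the $\dd x_i$ for blocked $i$ and the $\dd a_j$ for resonant arcs are linearly independent.}
\end{equation}
Equivalently, this holds for all $\dd\beta_j$ and the resonant $\dd d_j$. We use induction on $r-m$.

If $r=m$, then the leading term of $\Phi_G$ is a multiple of the determinant of Lemma~\ref{lem:jacobi} in $2m$ independent linear forms. By~\eqref{eq:identity}, \eqref{eq:irregular}, and (a), the graph $H$ is regular at $x$, and thus has $m$ resonant arcs. If it had another arc, then the leading term of $\Phi_H$ would involve only $m$ diagonal and at most $m-1$ off-diagonal forms, contrary to (b). So $H$ has $m$ blocked vertices, and by (b), the two normal forms involve two bases of the same space of linear forms. By (c), the $\dd\beta_j$ of $H$ are non-zero multiples of those of $G$, in some order, which gives the labelling. By~\eqref{eq:normal}, the monomial containing $\dd\beta_1\cdots\dd\beta_m$ in the leading term of $\Phi$ is twice the leading term of $D$, for either graph. Hence, $\ord_x\Xi>r$.

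If $r>m$, we choose a non-resonant arc of $G$. Let $i$ and $i'$ be the blocked indices at its ends. We unblock $i$ while keeping $m$ resonances. Let $T$ and $T'$ be the transfer matrices of the two arcs meeting at $t_i$, with upper right entries $a$ and $a'$. Once $\cos x_i\neq0$, they merge into an arc with transfer matrix $T'S(y)T$, which is resonant if and only if
\[
(y\cos x_i)\,aa'+(T'T)_{12}\cos x_i=0.
\]
Here, $y\cos x_i$ and at least one of $a$ and $a'$ are units. If both are, the merged arc is not resonant near $x$. Otherwise, we use this equation in place of that of the resonant arc at $t_i$. By~\eqref{eq:independent}, the $m$ resonance equations and the equations $\cos x_h=0$ for blocked $h\neq i$ define a submanifold $Y$ through $x$ with a tangent vector $\xi$ such that $\xi_i\neq0$. Nearby points of $Y$ with $\cos x_i\neq0$ are admissible, with the same $m$ and with $r-1$ blocked indices. We define $Y'$ in the same way using $i'$.

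By induction and continuity, all derivatives of $\Xi$ of order less than $r$ vanish on $Y$. Differentiating along $Y$ shows that the Taylor term $\Xi_r$ of degree $r$ at $x$ satisfies $\partial_\xi\Xi_r=0$. The leading term of $D_G$ is $\pm\prod\dd x_h$, taken over the blocked indices, and it is not annihilated by $\partial_\xi$. Hence, $D_H=\Xi+cD_G$ has order exactly $r$ at $x$.

We approach $x$ along a sequence in $Y$ with $\cos x_i\neq0$. After passing to a subsequence, the $r-1$ labelled branches and the $m$ resonant arcs of $H$ do not vary. If no further vertex of $H$ were blocked at $x$, then these arcs would still be resonant arcs at $x$, and~\eqref{eq:count} would give $m\geq r+m-(r-1)$. Thus, $H$ has at least $r$ blocked vertices. Since $\ord_xD_H=r$, it has exactly $r$, and each carries exactly one branch with $D_B=0$, the zero being simple. Taking limits in $Y$ and in $Y'$ shows that every $\dd x_h$ with $h$ blocked is proportional to one of the $r$ differentials $\dd D_B$. This gives the labelling. It also shows that $\Xi_r$ is a multiple of $\prod\dd x_h$, so that $\partial_\xi\Xi_r=0$ forces $\Xi_r=0$.

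It remains to check regularity. Along both sequences, the solution spaces of $H$ have dimension $m$, and thus converge to the one at $x$. Hence, all solutions at $x$ vanish at all $r$ blocked vertices. Suppose that $D_v=N_v=0$, so that some solution $f\neq0$ is supported on the forest at $v$. As $D_v$ has a simple zero, $f$ spans the Dirichlet solutions on this forest. Every solution is therefore a multiple of $f$ plus one that vanishes on the forest, and the two summands are orthogonal for each $Q_e$. By~\eqref{eq:leading}, the leading term of $\Phi_H$ is divisible by $\sum_eQ_e(f)\,\dd\theta_e$. This form is proportional to $\dd D_v$, and so to some $\dd x_h$ with $h$ blocked. However, the leading term of $\Phi_G$ contains the product of the resonant $\dd d_j$ as a monomial, and has no such factor by~\eqref{eq:independent}. This completes the proof of Lemma~\ref{lem:key}.

\section{Spectral flow and the number of leaves}\label{sec:flow}

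We now follow the branches of $H$ along lines of admissible points. By continuity of the differentials in Lemma~\ref{lem:key}, the branch $B(i,x)$ is locally constant on the set of admissible points at which $i$ is blocked.

Let $j\leq n$. Since $n\geq18$, we can choose six indices, including $j$, whose cyclic distances are at least $3$. There is a point $x^j$ at which exactly these indices are blocked and all six arcs of $G$ are resonant. Indeed, give them the phase $\pi/2$. Each arc contains at least two consecutive indices that are not blocked. We give two such indices a common phase $\theta\in[0,\pi/2)$, and give all others the phase $0$. The arc may begin or end with a side of phase $\pi/2$, so resonance means that a prescribed entry of $X^\pm(\theta)X^\pm(\theta)$ vanishes, with prescribed signs. The off-diagonal entries vanish for $\theta=0$. By~\eqref{eq:cells}, the diagonal entries are positive for $\theta=0$ and negative for $\tan^2\theta=1/w$, so they vanish in between.

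We write the total length of a branch $B$ of $H$ as $|B|=\sum_{h\leq N}c_{B,h}\,l_h$. Let $\eta_s(x)\in[0,2\pi)$ be the eigenphases of the unitary matrix $U$ of $B$ with a Dirichlet condition at the root. Since $\det U=\pm e^{2\ii|B|(x)}$, the function
\[
\nu_B(x)=\frac{|B|(x)}\pi-\frac1{2\pi}\sum_s\eta_s(x)
\]
takes values in a coset of $\Z$. It is constant along any path on which $\ord D_B$ is constant. Since the eigenphases increase in the direction $\bl$, it grows by $1$ when a simple zero of $D_B$ is crossed in that direction. Moreover,
\[
c_{B,h}=\lim_{t\to\infty}\pi\,\nu_B(x+t\be_h)/t\qquad\text{for every }x.
\]

For $h>n$, the line $x^j+\R\be_h$ consists of admissible points with the same blocked indices. By Lemma~\ref{lem:key}, each $\nu_B$ is constant on it, so $c_{B,h}=0$.

The line $x^j+\R\be_j$ also consists of admissible points, since four arcs stay resonant. The orders of the $D_B$ change only where $\cos x_j=0$. At each such point $x$, exactly one branch, namely $B(j,x)$, acquires a zero. This zero is simple, with differential proportional to $\dd x_j$. As $l_j>0$, the directions $\be_j$ and $\bl$ cross it in the same sense. Hence,
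\begin{equation}\label{eq:shares}
c_{B,j}\geq0\qquad\text{and}\qquad\sum_Bc_{B,j}=1\qquad\text{for all }j\leq n.
\end{equation}
In particular, the branches have total length $L$. Thus, $C=L$, and~\eqref{eq:origin} gives $c=1$, that is, $\gamma_H=\gamma_G$.

The \emph{support} of $B$ is the non-empty set of indices $j$ with $c_{B,j}>0$. If $j$ belongs to it, then $B=B(j,x)$ for some $x\in x^j+\pi\Z\be_j$, where again all six arcs are resonant. Let $h\notin\{j-1,j,j+1\}$, and consider the line through $x$ in the direction $\be_h$. If $h$ is next to a blocked index $i$, which is then unique and different from $j$, we first move $x_i$ slightly. In either case, at most two arcs are affected, all points involved are admissible, and $j$ stays blocked. Hence, $D_B$ has a simple zero at every point of the line, and $c_{B,h}=0$. Each support therefore consists of one index or of two consecutive ones. In the latter case, $B$ is not a single edge, since $\dd D_B$ is proportional to $\dd x_j$ at one point and to $\dd x_{j+1}$ at another.

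Suppose first that all bridges of $H$ are leaf edges. Then each branch is an edge of length $c_{B,j}l_j$ for some $j$. By Lemma~\ref{lem:key} on the line $x^j+\R\be_j$, every zero of $\cos(c_{B,j}x_j)$ is a zero of $\cos x_j$, so $1/c_{B,j}$ is an odd integer. Two branches with the same $j$ would have a common zero, and both would equal $B(j,x)$ there. Thus, \eqref{eq:shares} shows that the branches have lengths $l_1,\ldots,l_n$, and Lemma~\ref{lem:teeth} proves the second assertion of Theorem~\ref{thm:main}.

Now let $w=1$, and let $H$ be arbitrary. By~\eqref{eq:gamma},
\[
\gamma_H=\prod_{\deg v\geq3}\frac{\deg v}{2^{\deg v-1}},\qquad\text{and $H$ has}\quad\sum_{\deg v\geq3}(\deg v-2)\quad\text{leaves.}
\]
Let $\mu\colon\Q_{>0}\to\Z$ be the homomorphism with $\mu(p)=-p$ for every prime $p$. An integer $d\geq3$ is at least the sum of its prime factors, counted with multiplicity. Hence, $\mu(d/2^{d-1})\geq d-2$, with equality for $d=3$ and $d=4$. So $H$ has at most $\mu(\gamma_H)=\mu(\gamma_G)=n$ leaves. On the other hand, the supports cover $\{1,\ldots,n\}$, and each branch has at least as many leaves as its support has elements. It follows that the supports form a partition, and that each branch is either an edge of length $l_j$ or a tree with two leaves and total length $l_j+l_{j+1}$.

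To exclude the latter, let $B$ be such a tree. It has three edges. Let $z_1$ and $z_2$ be the phases of its leaf edges, and let $z_3+\pi/2$ be that of its first edge. By~\eqref{eq:recursion},
\[
-D_B=\sin z_1\cos z_2\cos z_3+\cos z_1\sin z_2\cos z_3+\cos z_1\cos z_2\sin z_3.
\]
Take $x\in x^j+\pi\Z\be_j$ with $B=B(j,x)$. Nearby points of the line $x+t\be_{j+1}$ are admissible with $j$ blocked, so $D_B$ vanishes on this entire line by analyticity. The $z_s$ are affine functions of $t$ whose slopes sum to $c_{B,j+1}=1$.

If no $\cos z_s$ vanished identically, we would have $\sum\tan z_s=0$ for complex $t$. Letting $t\to\ii\infty$ would show that one $z_s$ is constant with $\tan z_s=0$. The other two would then have constant sum, which is impossible. So one cosine vanishes identically, and by the formula for $D_B$, so does a second one. At $x$, the differential $\dd D_B$ is proportional to the sum of the two corresponding $\dd z_s$. Thus, $B$ has two edges whose lengths do not involve $l_{j+1}$ and whose sum is a rational multiple of $l_j$. The same holds with $j$ and $j+1$ interchanged, necessarily for a different pair. We name the edge lengths $\ell,\ell',\ell''$ so that these pairs are $\{\ell,\ell'\}$ and $\{\ell,\ell''\}$. Since $\ell+\ell'+\ell''=l_j+l_{j+1}$, comparing coefficients gives $\ell+\ell'=l_j$ and $\ell+\ell''=l_{j+1}$. This yields $\ell=0$, a contradiction. Hence, the branches of $H$ are edges of lengths $l_1,\ldots,l_n$, and Lemma~\ref{lem:teeth} completes the proof of Theorem~\ref{thm:main}.

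We close with three comments on the hypotheses. First, $n\geq12$ suffices if all signs agree, say with $+$. Then $G$ is regular everywhere, and the arc between consecutive blocked indices is a single side that is never resonant. So~\eqref{eq:independent} holds whenever $m\geq4$, and all such points may be called admissible. Six blocked indices $i$ at cyclic distances at least $2$ bound resonant arcs if $\tan^2x_{i+1}=1/w$ and the remaining phases vanish. The rest of the proof is unchanged.

Second, one cannot allow the competitor to carry arbitrary edge weights. A tooth of length $3a$ and weight $w$ may be replaced by two branches, namely, an edge of length $a$ and weight $w/3$, and a path of two edges of length $a$ with weights $2w/3$ and $2w$. This preserves the secular function, since
\[
\cos3\theta=\cos\theta\,(\cos^2\theta-3\sin^2\theta)\qquad\text{and}\qquad
\tan3\theta=\frac13\tan\theta+\frac23\cdot\frac{4\tan\theta}{1-3\tan^2\theta}.
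\]

Third, both theorems fail for dependent lengths, even among gears. For distinct $a$, $b$, and $c$, consider the gears with all signs $+$ and lengths
\[
(a,b,a,b,c,a,b,c,c)\qquad\text{and}\qquad(c,c,a,b,c,a,b,a,b),
\]
each repeated the same number of times. Their monodromies are mutually reversed words in the two matrices $X^+(kb)X^+(ka)$ and $X^+(kc)$. Reversing a word in two elements of $\mathrm{SL}_2$ preserves its trace, a classical fact discussed in~\cite{Hor72}. By~\eqref{eq:secular}, these gears are isospectral for every weight. The two cyclic sequences are neither equal nor opposite, so the gears are neither isometric nor mutually dual.

\end{document}
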